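\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GIT}{\mathrm{GIT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
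\newcommand{\dv}{\operatorname{div}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}

\begin{document}
\title{The first wall crossing for K-moduli spaces of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the first wall for the K-moduli spaces of pairs $(\bP^n,cS)$, where $S$ is a hypersurface of degree $d$, for all $n\geq 3$ and $d\geq 2$. Equivalently, we find the exact range of $c$ in which K-stability of the pair agrees with GIT stability of $S$. For odd $d\geq 5$ the wall is at $c^{-1}=d-2-|\frac{d}{n+1}-1|$. We then prove that for every $d\geq 4$ the wall crossing is a weighted blow-up of the GIT quotient, of Kirwan type. Its center is a point unless $d$ is odd and $d\leq n$, in which case it generically parametrizes complete intersections of a quadric and a cubic in $\bP^{n-1}$. This extends to all dimensions a theorem of Ascher, DeVleming and Liu on plane curves.
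\end{abstract}

\maketitle

\section{Introduction}

The moduli space of smooth hypersurfaces of degree $d$ in $\bP^n$ has many compactifications, and one would like to know precisely where and how they differ. The oldest is the GIT quotient $M^{\GIT}$, the good moduli space of the stack $\cM^{\GIT}$ of semistable hypersurfaces. K-stability supplies a family of others. For each rational $0<c<\min\{1,\frac{n+1}{d}\}$ there is a stack $\cM_c$ of K-semistable limits of pairs $(\bP^n,cS)$, with a proper good moduli space $M_c$.

Ascher, DeVleming and Liu proved that $\cM_c$ changes at only finitely many values of $c$, and that it agrees with $\cM^{\GIT}$ below the first of these walls \cite[Theorems 1.2 and 1.4]{ADL24}; see also \cite{GMGS21}. Their general argument does not locate this wall. For plane curves of degree $d\geq 4$ they found it to be $\frac{3}{2d}$ or $\frac{3}{2d-3}$, according as $d$ is even or odd. They also showed that crossing it blows up one point of $M^{\GIT}$, namely a multiple conic, together with a line if $d$ is odd \cite[Theorem 1.3]{ADL24}.

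Quintics show what changes in higher dimension. The union of a double quadric and a transverse hyperplane is GIT semistable in $\bP^3$ and $\bP^4$, and we will see that it causes the first wall there, at $\frac4{11}$ and $\frac13$. In $\bP^5$ it is GIT unstable and plays no role. The first wall for quintic fourfolds turns out to be $\frac6{17}$. It is caused by a $19$-dimensional family of quintics, whose general member is GIT \emph{stable} and corresponds to a K3 surface of degree six.

In this article we treat all dimensions and degrees. Put $k=\lfloor d/2\rfloor$. Let $x=(x_0,y)$, with $y=(x_1,\dots,x_n)$, be variables of degree one, and let $z$ be a variable of degree two. For an irreducible quadratic form $q(x)$ we write
\[
X_q=(q=0)\subset\bP(1^{n+1},2).
\]
Define $c_1=c_1(n,d)$ by Table \ref{table}. For $d\neq3$, let $q$ and $P(x,z)$ be as in its last column. We call $(P(x,q(x))=0)\subset\bP^n$ a \emph{special hypersurface} and $(X_q,(P=0))$ a \emph{special cone pair}.

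\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}\hline
Type & Degree & $c_1$ & $q$ and $P$\\ \hline
I & $d$ even & $\frac{n+1}{nd}$ & $q=q(x)$, $P=z^k$\\
II & $d$ odd, $d\geq n+1$ & $\frac{n+1}{n(d-1)-1}$ & $q=q(x)$, $P=z^kx_0$\\
III & $d$ odd, $5\leq d\leq n$ & $\frac{n+1}{(n+1)(d-3)+d}$ & $q=q(y)$, $P=z^{k-1}(zx_0+h(y))$, $\deg h=3$\\
 & $d=3$ & $\frac{2(n+1)}{3n}$ & \\ \hline
\end{tabular}
\medskip
\caption{The first wall for hypersurfaces of degree $d$ in $\bP^n$, $n\geq3$}\label{table}
\end{table}

\begin{theorem}[Position of the first wall]\label{mthm:wall}
Let $n\geq3$ and $d\geq2$.
\begin{enumerate}
\item For $0<c<c_1$, the pair $(\bP^n,cS)$ is K-(poly/semi)stable exactly when the degree $d$ hypersurface $S$ is GIT (poly/semi)stable, and $\cM_c\cong\cM^{\GIT}$. The two notions of semistability also agree at $c=c_1$.
\item Some GIT semistable $S$ makes $(\bP^n,cS)$ K-unstable for all $c>c_1$.
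\end{enumerate}
\end{theorem}

For $d=2,3$ the stack $\cM_c$ is empty when $c>c_1$. In the other degrees we describe the wall crossing morphisms $\phi^{\pm}:M_{c_1\pm\epsilon}\to M_{c_1}$.

\begin{theorem}[First wall crossing]\label{mthm:crossing}
Let $n\geq3$ and $d\geq4$. Let $\Sigma\subset M^{\GIT}$ be the locus of points represented by GIT semistable special hypersurfaces.
\begin{enumerate}
\item The stack $\cM_{c_1}$ is smooth, and $\phi^-:M^{\GIT}\to M_{c_1}$ is an isomorphism. The K-polystable pair over a point of $\Sigma$ is a special cone pair. Over any other point it is a pair on $\bP^n$.
\item The morphism $(\phi^-)^{-1}\circ\phi^+:M_{c_1+\epsilon}\to M^{\GIT}$ is a weighted blow-up of Kirwan type along $\Sigma$, in the \'etale local sense of Theorem \ref{thm:after}. The preimage of $\Sigma$ is a prime divisor, and it parametrizes exactly the pairs on cones $X_q$.
\item In types I and II the center $\Sigma$ is a point. In type III it is irreducible of dimension $\binom{n+1}{3}-1$. Its general points are then GIT stable, and correspond bijectively to projective equivalence classes of general complete intersections $(q=h=0)\subset\bP^{n-1}$.
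\end{enumerate}
\end{theorem}

For $n=2$, the formulas of types I and II reduce to those of \cite{ADL24}. The case $(n,d)=(3,4)$ is part of \cite{ADL23}. The upper bounds in types I and II can be read off from the K-semistable domain of a quadric and a hyperplane, computed by Loginov and Zhou \cite[Section 5]{LZ23}. The case $d=3$ is included for completeness, since it follows from the equality of K-stability and GIT stability for cubics. That equality is due to \cite{OSS16,LX19,Liu22} for $n\leq5$, and to recent manuscripts of Kong--Shen--Zhao--Zhao and Pan--Wu in general (see \cite[Section 1.3]{LX26}). We use it only for $n\leq 5$. The threshold in even degree is the easy part of Theorem \ref{mthm:wall}. The main points of this paper are the thresholds in odd degree $d\geq5$, and Theorem \ref{mthm:crossing}.

Most of the work goes into showing that the only singular varieties occurring for $c\leq c_1$ and $d\neq3$ are the cones $X_q$. We study the image of the limit $|L|$ of the hyperplane system. Bounding this image by a slope inequality is an idea of H\"oring and Peternell \cite{HP24}. The reduction to varieties of minimal degree and the volume estimate of Lemma \ref{lem:rank} appear in the work of K.~Liu and H.~Xu on cubics \cite[Chapter 2]{LX26}, who report similar arguments of Kong--Shen--Zhao--Zhao. Del Pezzo images occur in their treatment of quartics. In our setting the image really can drop dimension, and the whole section ring must be recovered from it. We do this with adjoint forms having logarithmic poles (Lemma \ref{lem:forms}) and a sharp inequality for derivations of negative weight (Proposition \ref{prop:lnd}). The only input taken from a recent preprint is the slope inequality, Theorem \ref{thm:slope}. We do not use the volume gap conjecture.

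\subsection*{Organization}
Section \ref{sec:prelim} gathers the tools. In Section \ref{sec:degen} we classify the degenerations of $\bP^n$ which can appear up to the first wall. Section \ref{sec:firstwall} contains the proofs of Theorems \ref{mthm:wall} and \ref{mthm:crossing}.

\section{Preliminaries}\label{sec:prelim}

We work over $\bC$, assume $n\geq3$, and take all coefficients $c$ rational. Throughout,
\[
N=n+1,\qquad k=\lfloor d/2\rfloor,\qquad t=cd,\qquad \beta=1-t/N .
\]

\subsection{K-moduli spaces of hypersurfaces}
Our conventions on K-stability are those of \cite[Section 2]{ADL24}. The stack $\cM_c$ is the reduced closure of the locus of pairs $(\bP^n,S)$ in the K-moduli stack constructed there. We need the following facts. The references in brackets are to \cite{ADL24}.

\begin{theorem}\label{thm:adl}\leavevmode
\begin{enumerate}
\item K-(poly/semi)stability changes at finitely many rational values of $c$. There are open immersions $\cM_{c\pm\epsilon}\subset\cM_c$, which induce projective morphisms $M_{c\pm\epsilon}\to M_c$. \textup{[Theorem 3.2]}
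\item If $(\bP^n,cS)$ is K-(poly/semi)stable, then $S$ is GIT (poly/semi)stable. For small $c$ the converse holds and $\cM_c\cong\cM^{\GIT}$. \textup{[Theorem 2.22; Theorem 1.4 and its proof]}
\item A pair in $\cM_c$ specially degenerates to a K-polystable pair. A pair which specially degenerates to a K-semistable pair is K-semistable. A normal test configuration of a K-semistable pair with zero Futaki invariant is special, and its central fiber is K-semistable. \textup{[Theorems 3.9 and 2.16, Lemma 3.31]}
\item The set of $c$ for which a given pair is K-polystable is empty, a point, or an open interval. \textup{[Proposition 3.18]}
\item The stabilizer $G$ of a closed point of $\cM_c$ is reductive. \'Etale locally on $M_c$, the stack $\cM_c$ is $[U/G]$, with $U$ affine and the given point fixed by $G$. The substacks $\cM_{c\mp\epsilon}$ are the semistable loci for $\chi^{\pm1}$, for some character $\chi$ of $G$. \textup{[Theorems 3.9 and 3.33]}
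\end{enumerate}
\end{theorem}

\subsection{The section ring}\label{sec:ring}
Let $(X,cD)$ be a point of $\cM_c$, and let $(\cX,\mathcal D)$ be a $\bQ$-Gorenstein smoothing over a curve. After a base change, the closure of a hyperplane is a Weil divisor $\cL$ with $N\cL\sim-K_{\cX}$ and $d\cL\sim\mathcal D$ near $X$. The sheaves $\cO_{\cX}(j\cL)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Hence they restrict to $\cO_X(jL)$ for an ample $\bQ$-Cartier Weil divisor $L$ with $NL\sim-K_X$. By Kawamata--Viehweg vanishing, the ring
\[
R=\bigoplus_{j\geq0}H^0(X,\cO_X(jL))
\]
has the Hilbert function of a polynomial ring in $N$ variables. In particular $L^n=1$. The divisor $D$ is defined by an element $P\in R_d$. For a Weil divisor $E$ we put $\deg E=E\cdot L^{n-1}$.

The valuative criterion \cite{Fuj19,Li17} says that every divisorial valuation $v$ satisfies
\begin{equation}\label{eq:val}
A_X(v)-c\,v(D)\geq N\beta\,S_L(v),\qquad S_L(v)=\int_0^\infty\vol(L-a v)\,da .
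\end{equation}
Thus the stability threshold satisfies $\delta(X)\geq\beta$. Recall that $S_L(v)$ is also the limit of the average of $v/j$ on a basis of $R_j$ adapted to $v$ \cite{BJ20}.

Let $Y\subset\Spec R$ be the $\bG_m$-torsor over the smooth locus of $X$. Then $H^0(Y,\cO_Y)=R$, and we say that $R_j$ has \emph{weight} $j$. As $K_X+NL\sim0$, there is a nowhere vanishing $N$-form $\omega$ of weight $N$ on $Y$.

\subsection{A slope inequality}
The next theorem goes back to Tian \cite{Tia92} in the smooth case and is due to Xu and Zhuang in general. We quote it from \cite{HI26}, which also explains a second proof based on \cite{DGP}.

\begin{theorem}[{\cite[Theorem 3.1]{HI26}}]\label{thm:slope}
Let $X$ be a klt Fano variety of dimension $n$, and let $0\to\cO_X\to\cV\to T_X\to0$ be the extension with class $c_1(X)$. Every torsion-free quotient $\mathcal Q$ of $\cV$ of rank $r$ satisfies
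\[
c_1(\mathcal Q)\cdot(-K_X)^{n-1}\geq\min\{1,\delta(X)\}\,\frac{r}{n+1}\,(-K_X)^n .
\]
\end{theorem}

\begin{cor}\label{cor:slope}
In the setting of Section \ref{sec:ring} the following hold.
\begin{enumerate}
\item Let $\eta\neq0$ be a regular $r$-form of weight $j$ on $Y$ which is a wedge product of rational $1$-forms. Let $E$ be the divisor on $X$ defined by its zeros. Then $j-\deg E\geq\beta r$.
\item If $h^0(X,\cO_X(M))\geq2$, then $\deg M\geq\beta/2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:slope}, a rank $r$ subsheaf of $\cV^\vee$ has degree at most $-\beta r$. On the smooth locus, $\cV^\vee$ is the sheaf of invariant $1$-forms on $Y$, because the Atiyah class of $L$ is a nonzero multiple of $c_1(X)$. So $\eta$ identifies $\cO_X(E-jL)$ with the determinant of a saturated rank $r$ subsheaf of $\cV^\vee$. This gives (1). For (2), take $M$ effective and a nonconstant function $\varphi$ with poles bounded by $M$. Then $d\varphi$ embeds $\cO_X(-2M)$ in $\cV^\vee$.
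\end{proof}

\subsection{Futaki invariants of weighted complete intersections}
Given integer weights $w$ on the variables, let $w(f)$ be the least weight of a monomial of a polynomial $f$. The terms of that weight make up the \emph{initial form} of $f$.

\begin{lemma}\label{lem:fut}
Let $p\in\{1,2\}$, and let $X=(q_1=\dots=q_p=0)\subset\bP(1^N,2^p)$ be a normal complete intersection, where $q_j(x,z)$ has degree two. Let $D=(P=0)$ have degree $d$. Suppose that the initial forms of $q_1,\dots,q_p,P$ are a regular sequence, and that those of the $q_j$ define a reduced scheme. Then the degeneration to initial forms is a normal test configuration of $(X,cD)$, whose Futaki invariant is a positive multiple of
\[
F_c(w)=(1-\beta)\sum_iw(x_i)+\Big(1-\frac\beta2\Big)\sum_j\big(w(z_j)-w(q_j)\big)-c\,w(P).
\]
\end{lemma}

\begin{proof}
Normality follows from Serre's criterion. The rest is the usual computation with equivariant Hilbert series (cf.\ \cite{CS18}). Attach to each variable and each equation the linear form $u\cdot\deg+\varepsilon\cdot w$. Call these $a_i$ for the variables, $b_j$ for the $q_j$, and $b$ for $P$. The series of the central fiber is $\prod(1-e^{-b_j})/\prod(1-e^{-a_i})$, and that of its boundary is this series times $1-e^{-b}$. Put $V=\prod b_j/\prod a_i$ and $a=\sum a_i-\sum b_j$. The two series begin with $V+\frac12Va$ and $Vb$. The variables of degree two contribute periodic terms only of lower order, since $p<n$. Substituting into \cite[Definitions 2.2 and 2.3]{ADL24} gives a positive multiple of
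\[
\partial_\varepsilon\log\big((a-cb)^NV\big)\big|_{(u,\varepsilon)=(1,0)}=\beta^{-1}F_c(w).\qedhere
\]
\end{proof}

\subsection{Sectional genus}
Let $Z$ be a smooth projective variety of dimension $m\geq1$ with $H^1(Z,\cO_Z)=0$, and let $H$ be a big, base point free divisor. Put $e=H^m$, and let $g$ be the genus of the intersection of $m-1$ general members of $|H|$. The following lemma is proved by Fujita's ladder method \cite{Fuj90}.

\begin{lemma}\label{lem:genus}\leavevmode
\begin{enumerate}
\item We have $h^0(K_Z+(m-1)H)\geq g$. If $m\geq2$ and $B\subset Z$ is a smooth prime divisor with $p=B\cdot H^{m-1}>0$, then
\[
h^0\big(K_Z+B+(m-1+j)H\big)\geq g-1+p+je\qquad\text{for all }j\geq0.
\]
\item If $g\leq1$, then $h^0(H)=m+e-g$. If moreover $e\geq2g+1$, then $|H|$ maps $Z$ birationally onto a projectively normal variety. This variety has minimal degree if $g=0$, and is a complete intersection of two quadrics if $(g,e)=(1,4)$.
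\end{enumerate}
\end{lemma}

\begin{proof}
General members of $|H|$ cut out smooth irreducible varieties $Z=Z_m\supset\dots\supset Z_1$. Kawamata--Viehweg vanishing gives $H^1(Z_i,\cO)=0$ for $i\geq2$.

(1) Allow also $B=0$. We claim that $H^1(Z_i,K_{Z_i}+B+(i-2+j)H)=0$ for $i\geq2$. If $i-2+j>0$, this follows from Kawamata--Viehweg vanishing on $Z_i$ and on $B\cap Z_i$. Otherwise the group is dual to $H^1(Z_2,-B)$, which vanishes because $B\cap Z_2$ is irreducible or empty. Hence every section of $K_{Z_1}+B+jH$ lifts to $K_Z+B+(m-1+j)H$. Now apply Riemann--Roch on $Z_1$.

(2) Here $H^1(Z_1,jH)=0$ for $j\geq1$. By induction on $i$ and $j$ we get $H^1(Z_i,jH)=0$ for $i\geq2$ and $j\geq0$. So the section ring of $(Z_1,H)$ is the quotient of that of $(Z,H)$ by a regular sequence of $m-1$ linear forms. The assertions follow from the corresponding ones for rational and elliptic curves.
\end{proof}

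\section{Degenerations of projective space up to the first wall}\label{sec:degen}

In this section $(X,cD)$ is a point of $\cM_c$, and $L,R,P,Y,\omega$ are as in Section \ref{sec:ring}. We assume throughout that
\begin{equation}\label{eq:range}
d\neq3\text{ and }c\leq c_1,\qquad\text{or}\qquad d=3,\ n\geq6\text{ and }c<c_1 .
\end{equation}
Our aim is the following classification.

\begin{theorem}\label{thm:degen}
Under \eqref{eq:range}, either $X\cong\bP^n$, or $R\cong\bC[x,z]/(q(x))$ for an irreducible quadratic form $q$ and $P$ has degree exactly $k$ in $z$.
\end{theorem}

\subsection{Numerical bounds}

\begin{lemma}\label{lem:num}\leavevmode
\begin{enumerate}
\item We have $\beta>\frac12$. If $N\geq6$, then $\beta>\frac23$.
\item If $t\geq 2N/n$, then $d=5$, $N>10$ and $c<\frac12$.
\item We have $c\,(2k-2-d/N)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In types I, II and III the number $(c_1d)^{-1}$ equals $1-\frac1N$, $1-\frac1d-\frac1N$ and $1-\frac3d+\frac1N$ respectively. So $t\leq\frac{20}{11}$, except in type III with $d=5$. In that case $N\geq6$ and $t\leq\frac{5N}{2N+5}$. Then $\beta\geq\frac{12}{17}$ and $c<\frac12$, and $t\leq2$ if $N\leq10$. If $d=3$, then $t<2N/n$ and $\beta>1-\frac2n\geq\frac23$. This proves (1) and (2). Part (3) is read off from Table \ref{table}.
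\end{proof}

\begin{lemma}\label{lem:rank}
Every member of $|L|$ is reduced. The elements of $R_1$ satisfy no quadratic relation of rank $3$, and none of rank $4$ if $N\geq6$.
\end{lemma}

\begin{proof}
Suppose a member of $|L|$ contains $2\Gamma$ with $\Gamma$ prime. Then $\vol(L-a\Gamma)\geq(1-a/2)^n$ for $0\leq a\leq2$, so $NS_L(\Gamma)\geq2$. By \eqref{eq:val} we get $\beta\leq\frac12$, contrary to Lemma \ref{lem:num}. A relation $x_0x_2=x_1^2$ would make $x_0$ vanish twice along the poles of $x_1/x_0$, so it cannot occur.

Suppose $x_0x_3=x_1x_2$. Let $M_1$ and $M_2$ be the polar divisors of $\varphi=x_1/x_0$ and $\psi=x_2/x_0$. As $x_0,\varphi x_0,\psi x_0,\varphi\psi x_0\in R_1$, we have $\dv(x_0)=M_1+M_2+E$ with $E\geq0$. If $E\neq0$, let $\Gamma$ be a component of $E$ and put $M=M_1+M_2$. If $E=0$, we may assume $\deg M_2\geq\frac12$; let $\Gamma$ be a component of $M_1$ and put $M=M_2$. In both cases $|M|$ has no fixed part and $L-\Gamma-M$ is effective. Also $\deg M\geq\frac12$, by Corollary \ref{cor:slope}(2) in the first case.

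Let $\pi$ be a resolution on which the moving part $M'$ of $|M|$ is free. For $0\leq a\leq1$,
\[
\vol(L-a\Gamma)\geq\big((1-a)\pi^*L+aM'\big)^n\geq(1-a)^n+na(1-a)^{n-1}\deg M .
\]
Thus $NS_L(\Gamma)\geq1+\deg M\geq\frac32$. Now \eqref{eq:val} gives $\beta\leq\frac23$, so $N\leq5$.
\end{proof}

\subsection{Derivations of negative weight}
A derivation $\theta$ of $R$ has weight $-\mu$ if $\theta(R_j)\subset R_{j-\mu}$ for all $j$. If $\mu>0$, it is locally nilpotent, and we put $\deg_\theta f=\max\{i:\theta^if\neq0\}$.

\begin{prop}\label{prop:lnd}
A nonzero derivation $\theta$ of $R$ of weight $-\mu<0$ satisfies
\[
1-c\deg_\theta P\leq\beta/\mu .
\]
\end{prop}

\begin{proof}
Put $K=\Frac(\ker\theta)$. By the local slice construction \cite[Chapter 1]{Fre17}, there is a homogeneous $\zeta\in\Frac R$ with $R\otimes_{\ker\theta}K=K[\zeta]$ and $\theta=\partial/\partial\zeta$. So $u=-\deg_\theta$ is the valuation at $\zeta=\infty$. It is divisorial and $\bG_m$-invariant.

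The divergence of $\theta$ with respect to $\omega$ lies in $R_{-\mu}=0$. Hence $\omega=\omega_K\wedge d\zeta$ for a top form $\omega_K$ of $K$. Write $\ell_u$ for the order of a top form at $u$, measured against a logarithmic generator. Then $\ell_u(\omega)=-1$.

Let $v$ be the restriction of $u$ to $\bC(X)$. It is a divisorial valuation. Since $v(f/f')=\deg_\theta f'-\deg_\theta f$ for $f,f'\in R_j$, there is a constant $\sigma$ with
\begin{equation}\label{eq:sigma}
v(\dv f)=\sigma j-\deg_\theta f\qquad\text{for all }0\neq f\in R_j .
\end{equation}
Fix $0\neq\tau\in R_1$. Write $\omega=\tau^N\omega_X\wedge d\tau/\tau$, where $\omega_X$ is a rational top form on $X$ with divisor $-N\dv\tau$. Being invariant, $u$ is a monomial extension of $v$ to $\bC(X)(\tau)$. Therefore $\ell_u(\omega)=Nu(\tau)+\ell_v(\omega_X)$, and
\[
A_X(v)=\ell_v(\omega_X)+Nv(\dv\tau)=\big(-1-Nu(\tau)\big)+N\big(\sigma+u(\tau)\big)=N\sigma-1 .
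\]

The sum of $\deg_\theta$ over a basis of $R_j$ adapted to $v$ is
\[
\sum_{i\geq1}\operatorname{rank}(\theta^i|_{R_j})\leq\sum_{i\geq1}\dim R_{j-i\mu}=\frac{j^{N}}{\mu\,N!}+O(j^n).
\]
By \eqref{eq:sigma} this gives $S_L(v)\geq\sigma-\frac1{N\mu}$. Now \eqref{eq:val} yields
\[
N\sigma-1-c(d\sigma-\deg_\theta P)\geq N\beta\sigma-\beta/\mu .
\]
The terms in $\sigma$ cancel, because $N\beta=N-cd$.
\end{proof}

\begin{cor}\label{cor:lnd}\leavevmode
\begin{enumerate}
\item There is no nonzero derivation of $R$ of weight $-3$.
\item Every nonzero derivation $\theta$ of weight $-2$ has $\deg_\theta P=k$.
\item Let $d\neq3$. If $\theta$ and $\varphi\theta$ are nonzero derivations of $R$ of weight $-2$, where $\varphi\in\bC(X)$, then $\varphi$ is constant.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Such a derivation gives $1-c\lfloor d/3\rfloor\leq\beta/3$, which implies $t\geq2N/n$. By Lemma \ref{lem:num}(2), $d=5$ and $c<\frac12$. Then the inequality reads $1-c\leq\beta/3$, which is false.

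(2) Clearly $\deg_\theta P\leq k$. If $\deg_\theta P\leq k-1$, Proposition \ref{prop:lnd} gives $c(2k-2-d/N)\geq1$, contrary to Lemma \ref{lem:num}(3).

(3) The derivation $\varphi\,\partial/\partial\zeta$ of $K[\zeta]$ is locally nilpotent, so $\varphi\in K$. Hence $l=\theta^kP$ and $\varphi^kl=(\varphi\theta)^kP$ are elements of $R_{d-2k}$, and they are nonzero by (2). If $d$ is even, they are constants and we are done. If $d$ is odd, then $l\in R_1$ vanishes to order at least $k\geq2$ along every pole of $\varphi$. By Lemma \ref{lem:rank} there are no poles.
\end{proof}

\subsection{Adjoint forms}

\begin{definition}
A \emph{quotient} of $(X,L)$ consists of a dominant rational map $f:X\dashrightarrow Z$ to a smooth projective variety of dimension $m\geq1$, a big and base point free divisor $H$ on $Z$, and an injection $f^*\cO_Z(H)\to\cO_X(L)$ defined in codimension one.

Let $\widehat Z$ be the total space of $\cO_Z(-H)$. These data give an equivariant dominant map $Y\dashrightarrow\widehat Z$, defined in codimension one. A prime divisor $B\subset Z$ is \emph{omitted} if no prime divisor of $Y$ dominates its preimage $\widehat B\subset\widehat Z$.
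\end{definition}

A resolution of $X$ has no nonzero holomorphic $1$-forms. So $H^1(Z,\cO_Z)=0$, and Lemma \ref{lem:genus} applies to every quotient.

\begin{lemma}\label{lem:forms}
Let $(Z,H)$ be a quotient, and let $B$ be zero or a smooth omitted prime divisor.
\begin{enumerate}
\item For $j\geq1$, pull-back embeds $H^0(K_Z+B+jH)$ in the space of regular $(m+1)$-forms of weight $j$ on $Y$.
\item If $g\geq1$, then $\beta\leq\frac{m-1}{m+1}$.
\item If $2\leq m<n$ and $t\leq\frac52$, then $h^0(K_Z+B+(m-1)H)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A section, written locally as an $m$-form $\xi$, defines the form $\tau^{j-1}d\tau\wedge\xi$ on $\widehat Z$, where $\tau$ is the fiber coordinate. This form has weight $j$ and at most a simple pole along $\widehat B$. Let $\Gamma\subset Y$ be a prime divisor mapping into $\widehat B$. Its image has codimension at least two. At a general point of the image, choose coordinates $u_0,\dots,u_m$ such that $\widehat B=(u_0=0)$ and $u_1$ vanishes on the image. The form is a regular multiple of
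\[
u_1\cdot\frac{du_0}{u_0}\wedge\frac{du_1}{u_1}\wedge du_2\wedge\dots\wedge du_m .
\]
The pull-back of the logarithmic form has at most a simple pole along $\Gamma$, and $u_1$ vanishes on $\Gamma$. So the pull-back is regular.

(2) We have $m\geq2$, since $Z\cong\bP^1$ when $m=1$. By Lemma \ref{lem:genus}(1) and part (1) there is a nonzero $(m+1)$-form of weight $m-1$. Apply Corollary \ref{cor:slope}(1).

(3) Two independent sections give two forms whose ratio is a nonconstant function on $X$. Their divisors of zeros therefore span a pencil. Corollary \ref{cor:slope} gives $m-1-\beta/2\geq\beta(m+1)$, that is, $(1-\beta)(m+\frac32)\geq\frac52$. Hence $t=N(1-\beta)>\frac52$.
\end{proof}

A regular $n$-form $\eta$ of weight $j$ on $Y$ defines a derivation $\theta$ of $R$ of weight $j-N$ by the rule
\begin{equation}\label{eq:dual}
\eta\wedge df=\theta(f)\,\omega .
\end{equation}

\subsection{Proof of the classification}

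\begin{proof}[Proof of Theorem \ref{thm:degen}]
Let $R'\subset R$ be the subring generated by $R_1$, and let $m\geq 1$ be the dimension of $\overline Z=\Proj R'\subset\bP^n$. If $m=n$, then $R'$ is a polynomial ring. Comparing Hilbert functions gives $R=R'$, so $X\cong\bP^n$. Assume from now on that $m<n$.

Let $Z\to\overline Z$ be a smooth projective model of the algebraic closure of $\bC(\overline Z)$ in $\bC(X)$, and let $H$ be the pull-back of a hyperplane. Then $(Z,H)$ is a quotient with $H^0(Z,H)=R_1$. We are free to replace $Z$ by a higher model, so the strict transform of a given prime divisor of $\overline Z$ may be assumed smooth. We will use the following observation twice.

\smallskip
$(*)$ \emph{Suppose $Z\to\overline Z$ is birational, $R'$ is normal, and no strict transform of a prime divisor of $\overline Z$ is omitted. Then every homogeneous element of $R$ which is algebraic over $R'$ lies in $R'$.}
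\smallskip

Indeed, $\Frac R'=\bC(Z)(x_0)$ is algebraically closed in $\Frac R=\bC(X)(x_0)$, so the element lies in $\Frac R'$. If it were not in $R'$, it would have a pole along the cone over a prime divisor of $\overline Z$. As it is regular on $Y$, that divisor would be omitted.

\medskip
\textbf{Case 1: $m=n-1$.} If $g\geq1$, then Lemmas \ref{lem:genus}(1) and \ref{lem:forms}(1) give a nonzero $n$-form of weight $N-3$. By \eqref{eq:dual}, this contradicts Corollary \ref{cor:lnd}(1). So $g=0$. By Lemma \ref{lem:genus}(2), $e=2$, the map $Z\to\overline Z$ is birational, and $R'=\bC[x]/(q)$ is normal.

Suppose that the strict transform $B$ of a prime divisor of degree $p$ on $\overline Z$ is omitted. Lemma \ref{lem:genus}(1) gives
\[
h^0(K_Z+B+mH)\geq p+1,\qquad h^0(K_Z+B+(m-1)H)\geq p-1 .
\]
The first inequality yields two linearly independent derivations of weight $-2$ which are proportional over $\bC(X)$. If $d\neq3$, this contradicts Corollary \ref{cor:lnd}(3). If $d=3$, the second inequality and Corollary \ref{cor:lnd}(1) force $p=1$. Then $q$ has rank at most $4$, contrary to Lemma \ref{lem:rank}. So $(*)$ applies.

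Since $\dim R_2=\dim R'_2+1$, there is an element $z\in R_2\setminus R'_2$. By $(*)$ it is transcendental over $R'$. The rings $R'[z]\subset R$ have the same Hilbert function, so they are equal. Corollary \ref{cor:lnd}(2), applied to $\partial/\partial z$, shows that $P$ has degree $k$ in $z$.

\medskip
It remains to exclude $m\leq n-2$.

\medskip
\textbf{Case 2: $m\leq n-2$ and $g=0$.} Now $\overline Z$ has minimal degree $e=N-m\geq3$. So it is a cone over the Veronese surface, or a rational normal scroll $S(a_1,\dots,a_m)$ with $a_i\geq0$ and $\sum a_i=e$ \cite{EH87}. It lies on a quadric of rank $3$, unless it is a scroll with all $a_i\leq1$. In that case it lies on a quadric of rank $4$, and $N=e+m\geq2e\geq6$. Both possibilities contradict Lemma \ref{lem:rank}.

\medskip
\textbf{Case 3: $m\leq n-2$ and $g\geq1$.} Lemma \ref{lem:forms}(2) gives $t\geq\frac{2N}{m+1}>\frac{2N}n$. By Lemma \ref{lem:num}(2) we have $d=5$, $N>10$ and $c<\frac12$. Thus $t<\frac52$ and $\beta>\frac34$. Lemmas \ref{lem:genus} and \ref{lem:forms}(3) now show that $g=1$, that $e=N-m+1\geq4$, and that $Z\to\overline Z$ is birational.

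We claim that if a quotient of dimension $m$ has $(g,e)=(1,4)$, then its image in $\bP^{m+2}$ contains no linear space of dimension $m-1$. The image is a normal intersection of two quadrics. If it contains $(l_1=l_2=l_3=0)$, then both quadrics have the form $\sum_{i=1}^3l_il_i'$, so together they involve at most nine linear forms. The image is then a cone, possibly with empty vertex, over a variety of dimension at most six with the same general curve section. A resolution of this variety is a quotient with $g=1$. Lemma \ref{lem:forms}(2) gives $\beta\leq\frac57$, which is false. This proves the claim.

Suppose $e\geq5$. Blow up a general point of $Z$ and subtract the exceptional divisor from $H$. The new divisor is free, as $|H|$ is birational. We obtain a quotient of genus one and degree $e-1$, and the exceptional divisor maps onto a linear space of dimension $m-1$. Repeating this until the degree is four contradicts the claim.

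Hence $e=4$, and $R'=\bC[x]/(q_1,q_2)$ is normal. By Lemmas \ref{lem:genus}(1) and \ref{lem:forms}(3), a prime divisor of $\overline Z$ with omitted strict transform has degree one. The claim rules this out, so $(*)$ applies.

Choose $z_1,z_2\in R_2$ giving a basis of $R_2/R'_2$. Let $\eta$ be the $(m+1)$-form of weight $m-1=N-4$ given by a nonzero section of $K_Z+(m-1)H$. By $(*)$, we have $\eta\wedge dz\neq0$ for every nonzero linear combination $z$ of $z_1$ and $z_2$. So the forms $\eta\wedge dz_i$ define two linearly independent derivations of weight $-2$. By Corollary \ref{cor:lnd}(3) they are not proportional over $\bC(X)$. Therefore $z_1$ and $z_2$ are algebraically independent over $R'$. Comparing Hilbert functions gives $R=\bC[x,z_1,z_2]/(q_1,q_2)$.

Finally, apply Lemma \ref{lem:fut} with $w(x_i)=0$ and $w(z_j)=-1$. Since $d=5$, we have $w(P)\geq-2$, and so $F_c(w)\leq-2+\beta+2c<0$. This contradicts K-semistability.
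\end{proof}

\section{The first wall crossing}\label{sec:firstwall}

This section proves the two main theorems. We begin with the special hypersurfaces, and then consider in turn the coefficients $c<c_1$, $c=c_1$ and $c=c_1+\epsilon$.

\begin{notation}\label{not:weights}
Define weights on the variables $(x_0,y,z)$ by
\[
\lambda'=(0,0,1),\qquad\lambda''=(-1,0,1),
\]
and put $\kappa'=2k-d/N$ and $\kappa''=d-3+d/N$. Let $(\lambda,\kappa)=(\lambda',\kappa')$ in types I and II, and $(\lambda,\kappa)=(\lambda'',\kappa'')$ in type III. Then $c_1=1/\kappa$. For odd $d\geq5$ we have $\kappa=\min\{\kappa',\kappa''\}$.
\end{notation}

\subsection{Special hypersurfaces}

\begin{lemma}\label{lem:special}
For a special hypersurface $S$, the pair $(\bP^n,cS)$ has a normal test configuration whose central fiber is the corresponding special cone pair, and whose Futaki invariant is a positive multiple of $1-c/c_1$.
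\end{lemma}

\begin{proof}
Write $\bP^n=(q-z=0)\subset\bP(1^N,2)$, so that $S=(P=0)$. Apply Lemma \ref{lem:fut} with $w=\lambda$. The initial form of $q-z$ is $q$, of weight zero. The polynomial $P$ is $\lambda$-homogeneous, of weight $k$ in types I and II and of weight $k-1$ in type III. In each case $F_c(\lambda)=\frac12(1-c\kappa)$.
\end{proof}

\begin{prop}\label{prop:git}
For every $d\neq3$ there is a GIT semistable special hypersurface. Moreover, $\Sigma$ is as described in Theorem \ref{mthm:crossing}(3).
\end{prop}

\begin{proof}
We use Luna's criterion \cite{Lun75}. It says that a form fixed by a reductive subgroup of $\mathrm{SL}(N)$ is semistable, or polystable, if it is so for the centralizer of that subgroup.

In type I, the form $q^k$ is semistable exactly when $q$ is nondegenerate.

In type II, take $q=x_0^2+\dots+x_n^2$. Then $q^kx_0$ is fixed by $\mathrm{SO}(n)$. The centralizer is the torus $\bG_m$ acting with weight $n$ on $x_0$ and weight $-1$ on $y$. The weights $nd>0$ and $N-d\leq0$ both occur in $q^kx_0$, so this form is semistable. The orbit of this hypersurface is dense among the special ones, up to coordinates. So $\Sigma$ is a point.

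In type III, let $y$ be coordinates on the standard representation of $\mathfrak S_{n+1}$, and let $q$ and $h$ be the power sums of degrees two and three. There is no invariant linear form, so $q\nmid h$. The form
\[
F=q^kx_0+q^{k-1}h
\]
is fixed by the alternating group, whose centralizer is the same torus $\bG_m$. The two terms have weights $N-d>0$ and $-d<0$. Hence $F$ is polystable.

An automorphism of $(\bP^n,(F=0))$ preserves the irreducible factors $q$ and $qx_0+h$ up to scalars. It induces an element of $\mathrm{PO}(q)$ which fixes the line spanned by $h$ modulo $q$, and it is determined by this element. The Lie algebra of the stabilizer of that line is a proper $\mathfrak S_{n+1}$-submodule of $\mathfrak{so}(q)$. The latter is the exterior square of the standard representation, which is irreducible. So the stabilizer is finite, and $F$ is GIT stable.

It follows that the general special hypersurface is stable. Its two factors generate the ideal $(q,h)$, so it determines $(q=h=0)\subset\bP^{n-1}$. Conversely, rescaling $h$ or changing it by a multiple of $q$ is undone by a change of $x_0$. This gives the stated bijection, and
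\[
\dim\Sigma=\tbinom{n+2}3-n-1-\tbinom n2=\tbinom{n+1}3-1.\qedhere
\]
\end{proof}

\subsection{Before the first wall}

\begin{prop}\label{prop:cones}
Assume \eqref{eq:range}, and let $(X,cD)\in\cM_c$ with $X\not\cong\bP^n$. Then $d\neq3$ and $c=c_1$. If $(X,cD)$ is K-polystable, then $(X,D)$ is a special cone pair.
\end{prop}

\begin{proof}
By Theorem \ref{thm:degen}, $X=X_q$ and $P$ has degree $k$ in $z$. We may assume that the coefficient of $z^k$ is $1$ if $d$ is even, and $x_0$ if $d$ is odd. We apply Lemma \ref{lem:fut} twice.

For $w=-\lambda'$, the initial form of $q$ is $q$, and that of $P$ is $z^k$ or $z^kx_0$. We get
\[
F_c(-\lambda')=\tfrac12(c\kappa'-1).
\]

Let $d$ be odd and $w=-\lambda''$. The initial form of $q$ is $q(0,y)$. It is reduced, because $q$ has rank at least four by Lemma \ref{lem:rank}. A monomial of degree $a$ in $z$ and degree $b$ in $x_0$ has weight $b-a$. The only monomial of $P$ with $a=k$ is $z^kx_0$. So the initial form of $P$ is $z^{k-1}(zx_0+h(y))$ for some cubic form $h$, and
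\[
F_c(-\lambda'')=\tfrac12(c\kappa''-1).
\]

K-semistability gives $c\kappa'\geq1$, and also $c\kappa''\geq1$ if $d$ is odd. For $d=3$ the second inequality reads $c\geq N/3$, which is impossible. For $d\neq3$ we get $c\geq c_1$, so $c=c_1$ and $F_c(-\lambda)=0$. A K-polystable pair is therefore isomorphic to the central fiber for $w=-\lambda$, which is a special cone pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:wall}]
(1) Let $S$ be GIT polystable. By Theorem \ref{thm:adl}(2) and (4), the pair $(\bP^n,cS)$ is K-polystable exactly for $c$ in an interval $(0,c_S)$. We claim that $c_S\geq c_1$.

Suppose first that $d=3$ and $n\leq5$. Then $S$ is a K\"ahler--Einstein Fano variety \cite{OSS16,LX19,Liu22}. The pair $(\bP^n,c_1S)$ specially degenerates to the projective cone over $(S,\cO_S(3))$, with coefficient $c_1$ on the section at infinity. This cone pair is K-polystable by \cite[Proposition 3.3]{LL19}. So $(\bP^n,c_1S)$ is K-semistable. The claim follows because Futaki invariants are affine functions of $c$.

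In the other cases, suppose $c_S<c_1$. Then $c_S$ is a wall, hence rational, and $(\bP^n,c_SS)$ is K-semistable by continuity. By Proposition \ref{prop:cones}, its K-polystable degeneration is a pair $(\bP^n,c_SS_0)$. The hypersurface $S_0$ is GIT semistable and lies in the orbit closure of $S$, so it is projectively equivalent to $S$. Thus $(\bP^n,c_SS)$ is K-polystable, a contradiction. The claim is proved.

A GIT semistable hypersurface degenerates to a polystable one. By Theorem \ref{thm:adl}(3) it gives a K-semistable pair for $c<c_1$, and hence for $c=c_1$. On both sides, stable means polystable with finite stabilizer. The converse implications are Theorem \ref{thm:adl}(2).

For $c<c_1$ we now have an open immersion $\cM^{\GIT}\subset\cM_c$ which preserves closed points. The induced map $M^{\GIT}\to M_c$ is proper and dominant, hence surjective. So the open substack contains every closed point, and it equals $\cM_c$.

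(2) For $d\neq3$, combine Lemma \ref{lem:special} and Proposition \ref{prop:git}. For $d=2,3$ and $S$ smooth, \eqref{eq:val} applied to $\operatorname{ord}_S$ reads $1-c\geq\beta/d$, which is equivalent to $c\leq c_1$. This settles $d=3$. It also shows that $\cM_c$ is empty for $c>c_1$ when $d=2,3$.
\end{proof}

\subsection{On the first wall}
From now on $d\geq4$.

\begin{prop}\label{prop:on}
The K-polystable pair representing $\phi^-([S])$ is a special cone pair if $[S]\in\Sigma$, and is a pair on $\bP^n$ otherwise. Over the locus of $M_{c_1}$ where the K-polystable pair lives on $\bP^n$, the three stacks $\cM_{c_1}$ and $\cM_{c_1\pm\epsilon}$ coincide. The complement of this locus is $\phi^-(\Sigma)$.
\end{prop}

\begin{proof}
Let $S$ be special and GIT semistable. By Theorem \ref{mthm:wall}, Lemma \ref{lem:special} and Theorem \ref{thm:adl}(3), the pair $(\bP^n,c_1S)$ degenerates to a K-semistable pair on a cone. So its K-polystable degeneration is singular, and it is a special cone pair by Proposition \ref{prop:cones}. Conversely, a K-polystable pair not on $\bP^n$ is a special cone pair. The corresponding special hypersurface degenerates to it, and is therefore GIT semistable by Theorem \ref{thm:adl}(3) and (2). This proves the last assertion.

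If $(\bP^n,c_1S)$ is K-polystable, then $S$ is GIT polystable. By Theorem \ref{thm:adl}(4) the pair stays K-polystable at $c_1\pm\epsilon$. Every pair degenerating to it is then K-semistable at $c_1\pm\epsilon$. This proves the second assertion.

For the first assertion it remains to see that $(\phi^-)^{-1}(\phi^-(\Sigma))=\Sigma$. This follows from Theorem \ref{thm:after} below, whose proof does not use it, and which shows that $\phi^-$ is an isomorphism over a neighborhood of $\phi^-(\Sigma)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
The stack $\cM_{c_1}$ is smooth, and the pairs with $X\not\cong\bP^n$ form a smooth irreducible divisor $\cE$. At a point $(X_q,(P=0))$, the space of first order deformations is
\[
T=\big(R_2\oplus(R/P)_d\big)\big/\{(\xi q,\xi P):\xi\text{ a derivation of }\bC[x,z]\text{ of weight }0\}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:degen}, every pair in $\cM_{c_1}$ has the form $X=(q-sz=0)\subset\bP(1^N,2)$ and $D=(P=0)$, with $s\in\bC$. We show that every flat deformation $(X_A,D_A)$ over a local Artin ring $A$ comes from deforming these two equations. This is clear if $X\cong\bP^n$.

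Let $X=X_q$, and let $X^\circ$ be the complement of the vertex. The ring $R$ is Cohen--Macaulay, and the line $(x=0)$ has codimension $n\geq3$ in $\Spec R$. Hence $H^1(X^\circ,jL)=0$ for all $j$. In particular, lifts of line bundles to $X_A^\circ$ are unique. The line bundle $L|_{X^\circ}$ has a lift $L_A$, because its $(-N)$-th power lifts to the relative dualizing sheaf and obstructions lie in complex vector spaces.

By the vanishing of $H^1$, the ring $R_A=\bigoplus_jH^0(X_A^\circ,jL_A)$ is a flat graded deformation of $R$. It is therefore a quotient of $A[x,z]$ by one equation of degree two. We have $X_A=\Proj R_A$, since $X$ has depth at least two at the vertex. On $X^\circ_A$, the subscheme $D_A$ is a relative Cartier divisor in $|dL_A|$, so it is cut out by a lift of $P$. The same holds on $X_A$, as $D$ has no embedded points. Isomorphisms of deformations lift to the rings $R_A$ by the uniqueness of $L_A$.

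This gives the formula for $T$. It also shows that the open set of K-semistable triples $(q,s,P)$ maps smoothly onto $\cM_{c_1}$. The preimage of $\cE$ is the hyperplane $s=0$.
\end{proof}

\subsection{After the first wall}
Let $G_1$ be a reductive group and $W=\bigoplus_{i\geq0}W_i$ a graded representation. The stacky weighted blow-up of $W$ along $W_0$ is
\[
\widehat W=\big[\big(\bC\times(W\setminus W_0)\big)/\bG_m\big],
\]
where $\bG_m$ has weight $1$ on $\bC$ and weight $-i$ on $W_i$. Grade $I=\bC[W]^{G_1}$ by giving degree $i$ to the coordinates on $W_i$. As in Kirwan's construction \cite{Kir85}, we take semistability on $\widehat W$ with respect to minus the exceptional divisor. The GIT quotient of $\widehat W$ is then the weighted blow-up $\Proj\bigoplus_{i\geq0}I_{\geq i}$ of $W\git G_1=\Spec I$ along $W_0\git G_1$.

\begin{theorem}\label{thm:after}
Let $(X,D)$ be a special cone pair which is K-polystable at $c_1$. Then $\mathrm{Aut}(X,D)=G_1\times\bG_m$ with $G_1$ reductive, and there is a graded representation $W$ of $G_1$ with the following property. \'Etale locally on $M_{c_1}$ at $[(X,D)]$,
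\[
\cM_{c_1-\epsilon}\cong[W/G_1],\qquad M_{c_1}\cong W\git G_1,\qquad\cM_{c_1+\epsilon}\cong[\widehat W^{\mathrm{ss}}/G_1].
\]
The image of $\cE$ in $M_{c_1}$ is $W_0\git G_1$, and $\cE\cap\cM_{c_1+\epsilon}$ is the exceptional divisor.
\end{theorem}

\begin{proof}
The group $G=\mathrm{Aut}(X,D)$ is reductive, and the weights $\lambda$ define a one-parameter subgroup of it.

\textbf{Step 1: $\lambda$ is central.} The class group of $X$ is that of the quadric $(q=0)\subset\bP^n$, so it is torsion-free. Hence $G$ preserves $L$, and an extension $\widetilde G$ of $G$ by $\bG_m$ acts faithfully on $R$. It acts on $R_2/R_1^2$ and on $R_1$. In type III it also preserves the line $\bC x_0$, which is spanned by the coefficient of $z^k$ in $P$. In that type we replace $R_1$ by the two spaces $\bC x_0$ and $R_1/\bC x_0$. The kernel of the action on all these spaces is a normal unipotent subgroup of $\widetilde G$, so it is trivial. Since $\lambda$ acts on each space by scalars, it is central.

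\textbf{Step 2: the weights on $T$.} Deforming $q$ by a monomial $f$ has weight $\lambda(f)$. This is positive only for $f=z$, where it equals one. The resulting vector $\nu\in T$ is nonzero, because $\xi q$ never involves $z$. Deforming $P$ by $f$ has weight $\lambda(f)-\lambda(P)$. In types I and II this is never positive. In type III it is positive only for $f=z^kx_i$ with $i\geq1$. These deformations are trivial, since $\xi=x_i\,\partial/\partial x_0$ gives $(\xi q,\xi P)=(0,z^kx_i)$.

Therefore $T=\bC\nu\oplus W$ as a representation of $G$, where $W=\bigoplus_{i\geq0}W_i$ and $W_i$ has weight $-i$. The hyperplane $W$ is tangent to $\cE$. Let $s$ be the coordinate on $\bC\nu$, and let $G_1$ be the stabilizer of $\nu$. As $\lambda$ is central and has weight one on $\nu$, we have $G=G_1\times\lambda(\bG_m)$.

\textbf{Step 3: the two chambers.} Take $U$ and $\chi$ as in Theorem \ref{thm:adl}(5). By Lemma \ref{lem:smooth}, $U$ is smooth. Choose an equivariant map $U\to T$, \'etale at the fixed point, under which $s$ pulls back to a local equation of $\cE$. By Luna's fundamental lemma \cite{Lun73}, after shrinking $U$ this map is the base change of an \'etale map $U\git G\to T\git G$. So we may work on $T$, over a neighborhood of the origin of $T\git G$.

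By Theorems \ref{mthm:wall} and \ref{thm:adl}(2), the substack $\cM_{c_1-\epsilon}$ is the complement of $\cE$. Thus the $\chi$-semistable locus is $(s\neq0)$, and its quotient stack is $[W/G_1]$. The point $\nu$ lies over the origin of $T\git G$. So some semi-invariant, of character $\chi^a$ with $a>0$, is nonzero at $\nu$, and it vanishes at $0$. Its restriction to $\bC\nu$ is a multiple of $s^b$ with $b>0$. Hence $\chi^a$ is the character of $s^b$.

It follows that the opposite chamber is defined by the semi-invariants which transform like $s^{-i}$, $i>0$. For each $i\geq0$ these form the space
\[
\bigoplus_{j\geq i}s^{j-i}I_j\cong I_{\geq i}.
\]
Taking $i=0$ gives $T\git G=\Spec I$, and the image of $(s=0)$ is $\Spec I_0=W_0\git G_1$. Taking all $i$ identifies $\cM_{c_1+\epsilon}$ with $[\widehat W^{\mathrm{ss}}/G_1]$, with exceptional divisor $(s=0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:crossing}]
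The stack $\cM_{c_1}$ is smooth by Lemma \ref{lem:smooth}. Both $\phi^\pm$ are isomorphisms away from $\phi^-(\Sigma)$ by Proposition \ref{prop:on}. Near $\phi^-(\Sigma)$, Theorem \ref{thm:after} shows that $\phi^-$ is an isomorphism and that $\phi^+$ is the stated weighted blow-up. Smooth hypersurfaces are GIT stable and not special, so $\Sigma\neq M^{\GIT}$. The preimage of $\Sigma$ is therefore a nonempty divisor. It is the image of $\cE\cap\cM_{c_1+\epsilon}$, which is irreducible by Lemma \ref{lem:smooth}. This proves (1) and (2). Part (3) is Proposition \ref{prop:git}.
\end{proof}

\begin{example}
Lemma \ref{lem:smooth} makes the blow-up explicit. In type I the quadric $Q=(q=0)\subset\bP^n$ is smooth. Then $G_1=\mathrm{PO}(n+1)$, and the nonzero pieces of $W$ are
\[
W_i=H^0(Q,\cO_Q(2i)),\qquad2\leq i\leq k .
\]
In type II with $d>n+1$, GIT semistability of $q^kx_0$ forces $Q$ to be smooth and transverse to $(x_0=0)$. Indeed, a singular point of $Q$ would have multiplicity at least $d-1>dn/N$, and the equation of a tangent hyperplane is unstable for $\mathrm{SO}(q)$. Then $G_1=\mathrm O(n)$, and the nonzero pieces are
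\[
W_1=H^0\big(Q\cap(x_0=0),\cO(3)\big),\qquad W_i=H^0(Q,\cO_Q(2i+1)),\quad2\leq i\leq k .
\]
In both cases the exceptional divisor is the GIT quotient of the weighted projective space $\bP(W)$ by $G_1$. Setting $n=2$ in these formulas gives the slices found in \cite[Section 5.2]{ADL24}.
\end{example}

\end{document}
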